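# Variable-Length Codes with Noisy Stop Feedback: A Short Proof of the Achievability Bound via a Random Deadline

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the bound of Östman, Devassy, Durisi, and Ström (2019) on the error probability and the average service time of variable-length codes with noisy stop feedback. In each round, we regard the feedback link as either clear or stuck at one of its two symbols. The first round stuck at "stop" then acts as an independent deadline, and each half of the bound is the expectation of one inequality that holds for every realization. An elementary identity reduces the random code to two codebooks. No external theorem is invoked.

## I. Introduction

In a variable-length stop-feedback (VLSF) scheme, such as hybrid automatic repeat request, a packet is sent piece by piece until the receiver acknowledges it. Noise on the feedback link has two effects: a false acknowledgment loses the packet, and a missed one keeps the transmitter busy. Östman *et al.* [1, Thm. 1] extended the achievability bound of Polyanskiy *et al.* [2, Thm. 3] to account for both effects, under a limit on the number of rounds. This paper asks how little is needed to prove their theorem.

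*Contributions:* We prove [1, Thm. 1] in full, including the requirement that the common randomness take at most two values. The theorem assumes that the two crossover probabilities of the feedback link sum to at most one. We read this assumption as saying that the link is a mixture of a noiseless link and two constant ones. Once the state of the link is fixed in every round, two facts are evident:

- Decoding earlier cannot make the transmitter stop later.
- The receiver decodes exactly as it would with noiseless feedback and a deadline set by the link.

These facts give the service-time bound and the error bound, respectively. The bounds themselves are not new, so the numerical results of [1] apply unchanged.

*Prior Art:* The random code and the threshold decoder come from [2]. Kim *et al.* [3, proof of Lem. 1] gave the union bound for this decoder with noiseless feedback and a fixed deadline. We apply the same bound at a random deadline.

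To bound the service time, the original proof [1, App. A] shows that a random walk crosses the threshold almost surely and sums an infinite series by parts. It then finds the sign of the increments of the conditional service time from a closed-form expression. To bound the error probability, it treats the first, the intermediate, and the last rounds separately. For the reduction to two codebooks it refers to [2, Thm. 19] and [4, Sec. II], which rest on the theorems of Carathéodory and of Fenchel and Eggleston.

The shortest earlier argument we know, and the closest to ours, is due to Östman [5, Prop. 4]. It needs no random-walk result, allows any decoding metric, and separates the error of the true codeword alone from the loss caused by its rivals. Our proof shares these features. That argument still obtains monotonicity by deriving a formula for the conditional service time and factoring its increments, and it bounds the error by comparing the survival probabilities of different rounds. It also concerns ensemble averages only. To reach [1, Thm. 1] from it, one must rearrange both bounds and then reduce the common randomness. In our proof, monotonicity requires no calculation, both error terms come from a single deadline variable, and the reduction is proved in a few lines.

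Two of our devices are classical in other settings. The three-state description of a binary channel is the stuck-at model of Kuznetsov and Tsybakov [6], and amounts to the usual monotone coupling of two Bernoulli variables. Lemma 1 adapts the decomposition of a zero-mean law into two-point zero-mean laws, familiar from the Skorokhod embedding; see [7] and the references therein.

*Notation:* We write $\mathbf X^\nu=(\mathbf X_1,\dots,\mathbf X_\nu)$, and $\mathbb E[Z;\mathcal E]=\mathbb E[Z\,\mathbb 1\{\mathcal E\}]$ for an event $\mathcal E$. By convention, $\min\emptyset=\infty$ and $0^0=1$.

## II. System Model

We use the model of [1, Sec. II]. A message $W$, uniform on $\{1,\dots,M\}$, is sent in at most $\ell_{\rm m}$ rounds. In round $\nu$, the transmitter sends a block $\mathbf X_\nu\in\mathcal X^n$, and the receiver observes $\mathbf Y_\nu\in\mathcal Y^n$ through a channel $P_{\mathbf Y|\mathbf X}$ that acts independently on each block.

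After each round $\nu<\ell_{\rm m}$, the receiver answers with $F_\nu\in\{\mathrm s,\mathrm c\}$, meaning "stop" or "continue". The answer occupies $n_{\rm f}$ uses of a feedback channel, and the transmitter applies a binary test to obtain an estimate $\widehat F_\nu$. The resulting link has crossover probabilities

$$
p_{\rm sc}=\mathbb P[\widehat F_\nu=\mathrm c\mid F_\nu=\mathrm s],\qquad p_{\rm cs}=\mathbb P[\widehat F_\nu=\mathrm s\mid F_\nu=\mathrm c].
$$

Its noise is independent across rounds, and independent of the message, the code, and the forward channel. Any test is allowed, including one drawn at random in each round. This covers all the pairs $(p_{\rm sc},p_{\rm cs})$ called achievable in [1], which are by definition the error probabilities of likelihood-ratio tests and of their mixtures.

### A. Definition of a VLSF Code

**Definition 1** ([1, Def. 1 and Alg. 1]). A VLSF code has a random variable $U$ that takes at most two values, is independent of $W$, and is known at both ends. It also has encoders $\mathbf X_\nu=f_\nu(U,W)$, decoders $g_\nu(U,\mathbf Y^\nu)$, and a stopping rule that depends in round $\nu$ only on $(U,\mathbf Y^\nu)$. It operates as follows.

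- The transmitter quits after round $\tau_{\rm tx}=\min\{\ell_{\rm m},\,\min\{\nu:\widehat F_\nu=\mathrm s\}\}$.
- The receiver answers $\mathrm c$ until its stopping rule fires. If the rule fires in a round $\nu\le\tau_{\rm tx}$, the receiver outputs $\widehat W=g_\nu(U,\mathbf Y^\nu)$, sets $\tau_{\rm rx}=\nu$, and answers $\mathrm s$ from that round on.
- If the rule has not fired by round $\tau_{\rm tx}$, the receiver outputs an erasure, which counts as an error, at time $\tau_{\rm rx}=\min\{\tau_{\rm tx}+1,\ell_{\rm m}\}$.

It is an $(\ell_{\rm a},M,\epsilon,\ell_{\rm m},n,n_{\rm f})$-VLSF code if $\mathbb E[\tau_{\rm tx}]\le\ell_{\rm a}$ and $\mathbb P[\widehat W\ne W]\le\epsilon$.

## III. Main Result

Random coding controls two averages, and a single codebook need not meet both. We first show that two codebooks suffice.

**Lemma 1.** Let $C$ be a random element, and let $a$ and $b$ be bounded measurable real functions. There is a random element $U$, taking at most two values, such that $\mathbb E[a(U)]=\mathbb E[a(C)]$ and $\mathbb E[b(U)]\le\mathbb E[b(C)]$.

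*Proof:* Subtracting constants, assume that $A=a(C)$ and $B=b(C)$ have mean zero. If $A=0$ almost surely, let $U$ be one realization of $C$ with $A=0$ and $B\le0$.

Otherwise, let $C'$ be an independent copy of $C$, with values $A'=a(C')$ and $B'=b(C')$. The event $\mathcal E=\{A>0\ge A'\}$ has positive probability. With $m=\mathbb E[A;A>0]=-\mathbb E[A;A\le0]$, independence gives

$$
\mathbb E[AB'-A'B;\,\mathcal E]=m\,\mathbb E[B;A\le0]+m\,\mathbb E[B;A>0]=0 .
$$

Hence some realization $(c,c')$ has $a(c)>0\ge a(c')$ and $a(c)b(c')-a(c')b(c)\le0$. Let $U$ equal $c$ or $c'$ with probabilities proportional to $-a(c')$ and $a(c)$, respectively. Then $\mathbb E[a(U)]=0$ and $\mathbb E[b(U)]\le0$. ∎

We now state the bound.

**Theorem 1** ([1, Thm. 1]). Assume that $p_{\rm sc}+p_{\rm cs}\le1$. Fix positive integers $M$, $\ell_{\rm m}$, $n$, a real number $\gamma_{\rm dec}$, and a distribution $P_{\mathbf X}$ on $\mathcal X^n$. Let the triples $(\mathbf X_\nu,\mathbf Y_\nu,\widetilde{\mathbf X}_\nu)$ be i.i.d. with law $P_{\mathbf X}P_{\mathbf Y|\mathbf X}\times P_{\mathbf X}$. Define

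$$
\imath_\nu(\mathbf x^\nu,\mathbf y^\nu)=\log\frac{\mathrm dP_{\mathbf Y^\nu|\mathbf X^\nu=\mathbf x^\nu}}{\mathrm dP_{\mathbf Y^\nu}}(\mathbf y^\nu)
$$

and

$$
\begin{aligned}
\tau&=\min\{1\le\nu\le\ell_{\rm m}:\imath_\nu(\mathbf X^\nu,\mathbf Y^\nu)\ge\gamma_{\rm dec}\},\\
\widetilde\tau&=\min\{1\le\nu\le\ell_{\rm m}:\imath_\nu(\widetilde{\mathbf X}^\nu,\mathbf Y^\nu)\ge\gamma_{\rm dec}\}.
\end{aligned}
$$

Then some VLSF code satisfies both

$$
\mathbb E[\tau_{\rm tx}]\le\sum_{\nu=0}^{\ell_{\rm m}-1}(G_{\nu+1}-G_\nu)\,\mathbb P[\tau>\nu] \tag{1}
$$

and

$$
\mathbb P[\widehat W\ne W]\le\sum_{\nu=1}^{\ell_{\rm m}}\xi_\nu\Bigl(\alpha_\nu\,\mathbb P[\tau>\nu]+(M-1)\,\mathbb P[\tau\ge\nu,\widetilde\tau=\nu]\Bigr). \tag{2}
$$

In these bounds, $\xi_\nu=(1-p_{\rm cs})^{\nu-1}$, $\alpha_\nu=p_{\rm cs}$ for $\nu<\ell_{\rm m}$, $\alpha_{\ell_{\rm m}}=1$, $G_0=0$, and, for $1\le\nu\le\ell_{\rm m}$,

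$$
G_\nu=\sum_{k=1}^{\nu-1}k\,\xi_kp_{\rm cs}+\xi_\nu\left[\sum_{k=\nu}^{\ell_{\rm m}-1}k\,p_{\rm sc}^{k-\nu}(1-p_{\rm sc})+\ell_{\rm m}\,p_{\rm sc}^{\ell_{\rm m}-\nu}\right]. \tag{3}
$$

*Proof:* See Appendix A. ∎

In [1], the crossing times $\tau$ and $\widetilde\tau$ range over all positive integers. This gives the same bounds, because (1) and (2) involve only the first $\ell_{\rm m}$ rounds. The statement in [1] also assumes that $I(P_{\mathbf X},P_{\mathbf Y|\mathbf X})>0$, which we do not need. In fact, the proof applies to any measurable metric in place of $\imath_\nu$, including the mismatched one of [1, Sec. IV-B].

The proof gives each constant a meaning. If $L$ is the deadline set by the link, then $\xi_\nu=\mathbb P[L\ge\nu]$ and $\xi_\nu\alpha_\nu=\mathbb P[L=\nu]$. If $T(\nu)$ is the service time when the receiver starts answering $\mathrm s$ in round $\nu$, then $G_\nu=\mathbb E[T(\nu)]$. Independence of the link states across rounds serves only to evaluate these three quantities. With them substituted in (1) and (2), the theorem therefore holds for any sequence of clear and stuck states that is independent of the message, the code, and the forward channel. For example, the feedback errors may come in bursts.

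Finally, Appendix B recovers the variant in [1] for the latency at the receiver, in which (1) is replaced by

$$
\mathbb E[\tau_{\rm rx}]\le1+\sum_{\nu=1}^{\ell_{\rm m}-1}\xi_\nu\,\mathbb P[\tau>\nu]. \tag{4}
$$

## IV. Conclusion

We have derived the achievability bound of [1] from two inequalities, (6) and (7) below, that hold for every realization of the codebook and of the two links. Feedback noise enters the error probability only through an independent deadline, and enters the service time only through a nondecreasing random function of the decoding time. As in [1], we assume that the receiver knows when the transmitter has moved to a new packet. Errors in that information are outside the scope of the theorem.

## Appendix A: Proof of Theorem 1

*The code.* Draw a codebook $C$ of $M$ independent codewords, each distributed as $\mathbf X^{\ell_{\rm m}}$. Generate the forward outputs for all $\ell_{\rm m}$ blocks of codeword $W$ in advance; the receiver sees only those that are actually sent. Let $\tau_w$ be the first round in which the metric $\imath_\nu$ of codeword $w$ is at least $\gamma_{\rm dec}$, or $\infty$ if there is none. The stopping rule fires at $\tau_{\rm dec}=\min_w\tau_w$, and the decoder outputs the smallest minimizing $w$. Given $W$, the pair $(\tau_W,\tau_w)$ has the law of $(\tau,\widetilde\tau)$ for each $w\ne W$.

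*The link.* Independently of all this and of one another, let the rounds $1,\dots,\ell_{\rm m}$ be

- *stuck at* $\mathrm s$ with probability $p_{\rm cs}$,
- *stuck at* $\mathrm c$ with probability $p_{\rm sc}$,
- *clear* with probability $1-p_{\rm sc}-p_{\rm cs}\ge0$.

A stuck round delivers its own symbol, and a clear round delivers $F_\nu$. This link has the required crossover probabilities, so we may use it in place of the given one.

Let $L$ be the first round stuck at $\mathrm s$, or $\ell_{\rm m}$ if there is none. Then $\mathbb P[L\ge\nu]=\xi_\nu$ and $\mathbb P[L=\nu]=\xi_\nu\alpha_\nu$ for $1\le\nu\le\ell_{\rm m}$. If the receiver answers $\mathrm c$ before round $t\in\{1,2,\dots,\infty\}$ and $\mathrm s$ from round $t$ on, the transmitter quits after round

$$
T(t)=\min\bigl(\{L\}\cup\{k\ge t:\text{round }k\text{ is clear}\}\bigr). \tag{5}
$$

The set in (5) shrinks as $t$ grows, so $T$ is nondecreasing. Also, $T(t)=L$ for $t\ge\ell_{\rm m}$. Put $T(0)=0$.

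For $1\le\nu\le\ell_{\rm m}$, the variable $T(\nu)$ equals $k$ with probability $\xi_kp_{\rm cs}$ if $k<\nu$, with probability $\xi_\nu p_{\rm sc}^{k-\nu}(1-p_{\rm sc})$ if $\nu\le k<\ell_{\rm m}$, and with probability $\xi_\nu p_{\rm sc}^{\ell_{\rm m}-\nu}$ if $k=\ell_{\rm m}$. These are the weights in (3), so $\mathbb E[T(\nu)]=G_\nu$.

*Service time.* Since $\tau_{\rm dec}\le\tau_W$, monotonicity and telescoping give

$$
\tau_{\rm tx}=T(\tau_{\rm dec})\le T(\tau_W)=\sum_{\nu=0}^{\ell_{\rm m}-1}\bigl(T(\nu+1)-T(\nu)\bigr)\,\mathbb 1\{\tau_W>\nu\}. \tag{6}
$$

The function $T$ is independent of $\tau_W$, so the expectation of (6) is (1).

*Error probability.* While the receiver answers $\mathrm c$, the transmitter quits only after round $L$. Decoding is therefore correct whenever $\tau_W\le L$ and $\tau_w>\tau_W$ for all $w\ne W$. Hence

$$
\mathbb 1\{\widehat W\ne W\}\le\mathbb 1\{\tau_W>L\}+\sum_{w\ne W}\mathbb 1\{\tau_w\le\tau_W,\ \tau_w\le L\}. \tag{7}
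$$

The deadline $L$ is independent of $W$ and of the crossing times. Conditioning on $L$, the first term has mean $\sum_{\nu=1}^{\ell_{\rm m}}\xi_\nu\alpha_\nu\mathbb P[\tau>\nu]$. Splitting on the value of $\tau_w$, each of the other $M-1$ terms has mean $\sum_{\nu=1}^{\ell_{\rm m}}\xi_\nu\mathbb P[\tau\ge\nu,\widetilde\tau=\nu]$. Thus the expectation of (7) is (2).

*Two codebooks.* So far, (1) and (2) hold on average over $C$. Apply Lemma 1 with $a(c)$ the average service time and $b(c)$ the error probability of the fixed codebook $c$. The resulting two-valued $U$ selects the codebook, and this code satisfies Definition 1, (1), and (2). ∎

## Appendix B: Upper Bound on $\mathbb E[\tau_{\rm rx}]$

In the construction of Appendix A, the receiver decodes in round $\tau_{\rm dec}$ if $\tau_{\rm dec}\le L$. Otherwise it erases in round $\min\{L+1,\ell_{\rm m}\}$. Thus

$$
\tau_{\rm rx}=\min\{\tau_{\rm dec},L+1,\ell_{\rm m}\}\le1+\sum_{\nu=1}^{\ell_{\rm m}-1}\mathbb 1\{L\ge\nu\}\,\mathbb 1\{\tau_W>\nu\}.
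$$

Taking expectations gives (4) on average over $C$. Lemma 1, with $a(c)$ now the average latency at the receiver, yields a code that satisfies both (4) and (2). ∎
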